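\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\lad}{\operatorname{lad}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\RO}{\mathcal{RO}}

\begin{document}

\title{Not every Hausdorff compactification is a GA compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

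\begin{abstract}
De Groot and Aarts generalized the Wallman construction by associating a Hausdorff compactification with each weakly normal closed $T_1$-subbase of a space. Paalman-de Miranda asked whether all Hausdorff compactifications arise in this way. We prove in ZFC that the answer is no, even for discrete spaces. The first step of the construction also yields a de Vries algebra whose proximity is not generated by the order between any two of its subsets.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to describe the compactifications of a completely regular space $X$ from within $X$. The first adds a relation of nearness. Smirnov \cite{Smi52} matched compactifications with proximities, de Vries \cite{deV62} recast this as a duality for compact Hausdorff spaces, and Bezhanishvili, Morandi, and Olberding \cite{BMO18} extended that duality to the category of all compactifications. This approach captures every compactification, but it takes the proximity as primitive.

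The second way uses only a family of closed subsets of $X$, two of which are declared far apart when they are disjoint. Frink \cite{Fri64} asked whether every compactification comes in this way from a normal base, by the Wallman construction. Ul'yanov \cite{Uly77} showed that it does not. A much more flexible construction is due to de Groot and Aarts \cite{GA69}. It starts from a subbase, which need not be closed under unions or intersections, and its results are called \emph{GA compactifications}. Paalman-de Miranda asked whether every Hausdorff compactification is a GA compactification (see \cite[Sec.~1]{vM77a}). In 1977 van Mill \cite{vM77a} proved that this is so for all locally compact separable spaces, and regarded his result as pointing to a positive answer; see also \cite{vM77b}. To our knowledge the question has remained open. We answer it, with no assumptions beyond ZFC.

\begin{maintheorem}
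There is a discrete space with a Hausdorff compactification that is not a GA compactification.
\end{maintheorem}

Say that two closed subsets of a compactification $Y$ of $X$ \emph{touch} if they meet, but not in $X$. A GA compactification has a rich family of closed sets no two of which touch. Our first step is to construct two families of functions $f_p,g_e$ on a set $W$ so that, however one rounds each function to a subset of $W$, two of the resulting sets are disjoint although the functions cannot tell them apart at infinity. This already gives a short construction of a compactification that is not of Wallman type.

It does not settle the question for subbases. The members of a subbase can be large, and two that touch can be made to overlap by enlarging them in an unrelated part of the space. To prevent this, we place copies of $W$ at the nodes of a tree with $\mu$ nodes, and generate $Y$ by $\kappa>\mu$ functions attached to branches. Since $\kappa>\mu$, many pairs of disjoint members of a subbase are separated in the same way outside finitely many cones of the tree. We choose the branches so that we can control all these cones at once. In one of them two sets meet only over a single copy of $W$, where they touch, and in the others they do not meet at all.

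The set-theoretic tools are Shelah's scales \cite{She94}, his rectangular colorings of successors of regular cardinals (see \cite{RT13}), the Engelking--Kar\l owicz theorem \cite{EK65}, and Specker's graph on triples \cite{Spe57}. Using a scale to make many branches split simultaneously is an idea from the theory of strong colorings and entangled orders (see \cite{Tod86} and \cite[Ch.~II]{She94}). The coding in Section~3 is in the spirit of Shelah's black boxes.

In Section~2 we recall GA compactifications and isolate the property to be refuted. Section~3 constructs $W$, Section~4 the structure placed at a node, and Section~5 the tree. The Main Theorem is proved in Section~6. In Section~7 we return to de Vries algebras and show that their proximity cannot in general be reduced to order.

\section{GA compactifications}

All compactifications are Hausdorff, and we view a space as a subspace of each of its compactifications.

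\begin{definition}
Let $\mathcal S$ be a subbase for the closed sets of a $T_1$-space $X$.
\begin{enumerate}
\item $\mathcal S$ is a \emph{$T_1$-subbase} if whenever $x\notin S\in\mathcal S$, there is $T\in\mathcal S$ with $x\in T$ and $S\cap T=\varnothing$.
\item $\mathcal S$ is \emph{weakly normal} if for all disjoint $S,T\in\mathcal S$ there is a finite cover of $X$ by members of $\mathcal S$, none of which meets both $S$ and $T$.
\end{enumerate}
\end{definition}

A subfamily of $\mathcal S$ is \emph{linked} if any two of its members meet. The \emph{superextension} $\lambda(X,\mathcal S)$ is the set of maximal linked subfamilies of $\mathcal S$, with the sets $S^+=\{y\mid S\in y\}$ as a closed subbase. If $\mathcal S$ is a weakly normal $T_1$-subbase, then $x\mapsto\{S\mid x\in S\}$ embeds $X$ in $\lambda(X,\mathcal S)$, and the closure of $X$ is a Hausdorff compactification \cite[Sec.~1]{GJV68}. A compactification equivalent to one of this form is a \emph{GA compactification}.

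\begin{lemma}\label{lem:GA}
If $Y$ is a GA compactification of $X$, then there is a family $\mathcal F$ of closed subsets of $Y$ with the following properties.
\begin{enumerate}
\item No two members of $\mathcal F$ touch.
\item For distinct $y^0,y^1\in Y$ there are $m\ge1$ and $M_i,B_i\in\mathcal F$ $(1\le i\le m)$ such that
\[
M_i\cap B_i=\varnothing,\quad y^0\in\Int B_i,\quad y^1\in M_i,\quad y^1\in\Int(M_1\cup\dots\cup M_m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $X$ in $\lambda(X,\mathcal S)$. Put $\mathcal T=\{S^+\cap Y\mid S\in\mathcal S\}$, and let $\mathcal F$ consist of the finite unions of members of $\mathcal T$. We have $S^+\cap X=S$, and $S^+$ meets $T^+$ only if $S$ meets $T$. This gives (1). As $X$ is dense, it also shows that for any two disjoint members of $\mathcal T$ there is a finite cover of $Y$ by members of $\mathcal T$, none of which meets both.

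Distinct maximal linked families contain disjoint sets, so there are disjoint $T_0,T_1\in\mathcal T$ with $y^0\in T_0$ and $y^1\in T_1$. Take a cover as above for $T_0,T_1$, and let $M_1,\dots,M_m$ be those of its members that contain $y^1$. They miss $T_0$. Their union is a neighborhood of $y^1$ because the remaining members are closed. Next take a cover for $T_0,M_i$, and let $B_i$ be the union of those of its members that contain $y^0$. Then $B_i$ is a neighborhood of $y^0$ that misses $M_i$.
\end{proof}

Given a set $X$ and functions $F_j:X\to[0,1]$ $(j\in J)$, map $X$ into the cube $[0,1]^{J\sqcup X}$ by the $F_j$ and the characteristic functions of the singletons. The closure of the image is a compactification of the discrete space $X$. We call it the compactification \emph{generated} by the $F_j$.

\section{Ladders}

Let $\cc=2^{\aleph_0}$. A \emph{word} is a function $w$ from an ordinal $|w|<\cc^+$ to $[0,1]$. We write concatenation as juxtaposition, and regard each word as an extension of itself. Let $W$ be the set of words, so $|W|=2^\cc$. For $p\in P:=\cc^+$ define $f_p:W\to[0,1]$ by $f_p(w)=w(p)$ if $p<|w|$, and $f_p(w)=0$ otherwise.

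Fix pairwise disjoint stationary sets $T_\delta\subseteq\cc^+$ $(\delta<\cc^+)$ of ordinals of cofinality $\omega$. For each $\gamma<\cc^+$ of cofinality $\omega$ fix an increasing sequence $(\gamma_n)$ with supremum $\gamma$. Finally, fix a sequence $(q_n)$ that lists each rational in $[0,1]$ infinitely often.

\begin{definition}
A \emph{ladder} $e$ consists of distinct words $x_n$ $(n\in\omega)$ of a common length $\delta$, together with a word $u$, such that
\begin{enumerate}
\item[(L1)] the sequence $(x_n(p))_n$ converges for each $p<\delta$;
\item[(L2)] $u$ extends the concatenation $x_0x_1x_2\cdots$;
\item[(L3)] the \emph{height} $\gamma=\delta+|u|$ belongs to $T_\delta$.
\end{enumerate}
The $n$th \emph{rung} of $e$ is
\[
E_n(e)=\{x_nv\mid v\text{ is a proper initial segment of }u\text{ and }|x_nv|\ge\gamma_n\}.
\]
The rungs are nonempty and pairwise disjoint. Define $g_e:W\to[0,1]$ to be $q_n$ on $E_n(e)$ and $0$ off the rungs. Let $Q$ be the set of ladders, so $|Q|\le2^\cc$.
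\end{definition}

\begin{definition}
Sets $A,B\subseteq W$ are \emph{asymptotic} if there are 1-1 sequences $(a_k)$ in $A$ and $(b_k)$ in $B$ such that $h(a_k)-h(b_k)\to0$ for each $h\in\{f_p\mid p\in P\}\cup\{g_e\mid e\in Q\}$.
\end{definition}

\begin{lemma}\label{lem:asymptotic}
Let $e$ be a ladder and let $N\subseteq\omega$ be infinite and coinfinite. If $A$ meets $E_n(e)$ for each $n\in N$ and $B$ meets $E_n(e)$ for each $n\notin N$, then $A$ and $B$ are asymptotic.
\end{lemma}

\begin{proof}
Consider any sequence $w_k=x_{n_k}v_k\in E_{n_k}(e)$ with $n_0<n_1<\cdots$. The $w_k$ are pairwise incomparable under extension, and their lengths converge to $\gamma$ from below. The sequence $f_p(w_k)$ converges to a limit that depends only on $e$ and $p$. Indeed, for $p<\delta$ this is (L1), for $\delta\le p<\gamma$ the sequence is eventually an entry of $u$, and for $p\ge\gamma$ it is $0$.

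Let $e'\ne e$ be a ladder, with data $x_n',\delta',u',\gamma'$. We show that only finitely many $w_k$ lie on rungs of $e'$. This is clear if $\gamma'<\gamma$. If $\gamma'>\gamma$, then only finitely many rungs of $e'$ contain words of length below $\gamma$, and each rung, being a chain, contains at most one $w_k$. If $\gamma'=\gamma$, then $\delta'=\delta$ by (L3). Were infinitely many $w_k$ on rungs of $e'$, the corresponding $v_k$ would be initial segments of both $u$ and $u'$, and so $u=u'$. By (L2) this would give $e=e'$. Thus, $g_{e'}(w_k)\to0$.

The sets of cluster points of $(q_n)_{n\in N}$ and $(q_n)_{n\notin N}$ are nonempty, closed, and cover $[0,1]$. By connectedness they share a point $r$. Choose sequences $(a_k)$ in $A$ and $(b_k)$ in $B$ of the above form along which $g_e$ converges to $r$. They witness that $A$ and $B$ are asymptotic.
\end{proof}

\begin{lemma}\label{lem:shatter}
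Let $m\ge1$, and suppose $\{f_p=1\}\subseteq B^i_p\subseteq\{f_p>0\}$ for $1\le i\le m$ and $p\in P$. Then there is a ladder $e$ such that for each $i$ and each $N\subseteq\omega$ there is $p\in P$ with
\[
\{n\mid B^i_p\cap E_n(e)\ne\varnothing\}=N.
\]
\end{lemma}

\begin{proof}
Say that a word $x$ \emph{accepts} $B\subseteq W$ if each extension of $x$ has an extension in $B$, and \emph{rejects} $B$ if no extension of $x$ is in $B$. In either case $x$ \emph{decides} $B$. Each word has an extension that decides $B$, and decisions pass to extensions.

A \emph{task} for $\theta\in[0,1]^\omega$ is a pair $(J,N)$ such that $N\subseteq J\subseteq\omega$, the set $J$ is infinite, and $(\theta_n)_{n\in J}$ converges. Assign to each $\xi<\cc^+$ an index $i(\xi)\in\{1,\dots,m\}$, each index being used $\cc^+$ times.

By recursion on $\xi<\cc^+$ we define words $x^\xi_n$ $(n\in\omega)$ of a common length that satisfy (L1). Let $x^0_n$ be the one-letter word $2^{-n}$, and take unions at limits. At step $\xi$, let $p$ be the length of the $x^\xi_n$ and put $B=B^{i(\xi)}_p$. By countably many successive extensions, find a word $v$ such that $x^\xi_ntv$ decides $B$ for all $n$ and all rational $t\in[0,1]$. This word accepts $B$ when $t=1$ and rejects $B$ when $t=0$. Therefore, there is $\theta_n\in[0,1]$ in the closure of both the accepting and the rejecting values of $t$. Call $(i(\xi),\theta)$ the \emph{state} of step $\xi$.

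Choose a task $(J,N)$ for $\theta$, if possible one that was not chosen at any earlier step with the same state. For $n\in J$ pick a rational $t_n\in[0,1]$ with $|t_n-\theta_n|<2^{-n}$ such that $x^\xi_nt_nv$ accepts $B$ if $n\in N$ and rejects $B$ otherwise. For $n\notin J$ let $t_n=\lim_{j\in J}\theta_j$. Then $(t_n)$ converges, so the words $x^{\xi+1}_n=x^\xi_nt_nv$ satisfy (L1).

There are only $\cc$ states, so for each $i$ some state $(i,\theta^i)$ occurs $\cc^+$ times. There are only $\cc$ tasks, so each task for $\theta^i$ is chosen at a step with this state. All these choices are made before some $\xi<\cc^+$. Take an infinite $J\subseteq\omega$ along which $\theta^1,\dots,\theta^m$ all converge, and reindex $(x^\xi_n)_{n\in J}$ as $(x_n)_{n\in\omega}$. These words are distinct, have a common length $\delta$, and satisfy (L1). For each $i$ and $N\subseteq\omega$ there is $p(i,N)\in P$ such that $x_n$ accepts $B^i_{p(i,N)}$ for $n\in N$ and rejects it for $n\notin N$.

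Now build a continuous, strictly increasing chain of words $u_\zeta$ $(\zeta<\cc^+)$, starting from $u_0=x_0x_1\cdots$. By $\cc$ successive extensions we arrange that for all $i$, $N$, and $n\in N$ there is $v$ with
\[
u_\zeta\subseteq v\subseteq u_{\zeta+1}\quad\text{and}\quad x_nv\in B^i_{p(i,N)}.
\]
The ordinals $\delta+|u_\zeta|$ with $\zeta$ a limit form a club, so one of them lies in $T_\delta$. For this $\zeta$, the words $x_n$ and $u_\zeta$ form a ladder $e$. By construction, $E_n(e)$ meets $B^i_{p(i,N)}$ iff $n\in N$.
\end{proof}

\begin{theorem}\label{thm:ladder}
Let $m\ge1$. Suppose that sets $A^i_e,B^i_p\subseteq W$ are given for $1\le i\le m$, $e\in Q$, and $p\in P$ so that
\[
\{g_e=1\}\subseteq A^1_e\cup\dots\cup A^m_e\subseteq\{g_e>0\},\qquad \{f_p=1\}\subseteq B^i_p\subseteq\{f_p>0\}.
\]
Then for some $i,e,p$ the sets $A^i_e$ and $B^i_p$ are disjoint and asymptotic.
\end{theorem}

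\begin{proof}
Take $e$ from Lemma~\ref{lem:shatter}. Since $q_n=1$ infinitely often, there is $i$ for which $N=\{n\mid A^i_e\cap E_n(e)\ne\varnothing\}$ is infinite. Since $q_n=0$ infinitely often, $N$ is coinfinite. Choose $p$ so that $B^i_p$ meets $E_n(e)$ exactly when $n\notin N$. As $A^i_e\subseteq\bigcup_{n\in N}E_n(e)$, the two sets are disjoint. They are asymptotic by Lemma~\ref{lem:asymptotic}.
\end{proof}

\section{Cells}

To apply Theorem~\ref{thm:ladder} we need all the functions $f_p$ and $g_e$, whereas the counting argument in Section~6 will leave us with a subfamily that we do not control. In this section we construct a family of functions each large subfamily of which displays the whole configuration on some copy of $W$.

\begin{definition}
A cardinal $\Lambda$ is \emph{good} if $\Lambda=\nu^+$ for a regular cardinal $\nu$ with $\nu^{2^\cc}=\nu$.
\end{definition}

For example, $(2^\chi)^{++}$ is good for each $\chi\ge2^\cc$. Fix a good cardinal $\Lambda=\nu^+$. We use two known results.
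\begin{enumerate}
\item[(C1)] There is a map $\col$ from the pairs $\eta<\eta'<\Lambda$ to $\nu\times P$ such that for all unbounded $A,A'\subseteq\Lambda$, each element of $\nu\times P$ equals $\col(\eta,\eta')$ for some $\eta\in A$ and $\eta'\in A'$. This follows from the relation $\nu^+\nrightarrow[\nu^+;\nu^+]^2_{\nu^+}$, which holds for each regular $\nu$ \cite{RT13}.
\item[(C2)] There are maps $\lad_\gamma:\Lambda\to Q$ $(\gamma<\nu)$ such that each partial map from $\Lambda$ to $Q$ of size at most $2^\cc$ extends to one of them. This is the Engelking--Kar\l owicz theorem \cite{EK65}, as $\nu^{2^\cc}=\nu$ and $\Lambda\le2^\nu$. In particular, each unbounded subset of $\Lambda$ is mapped onto $Q$ by some $\lad_\gamma$.
\end{enumerate}

For sequences $\tau,\sigma$ of ordinals of length at least $3$, write
\[
\tau\to\sigma\quad\text{iff}\quad\tau_0<\tau_1<\sigma_0<\tau_2<\sigma_1<\sigma_2 .
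\]
This is the edge relation of Specker's graph.

\begin{definition}\label{def:cells}
For each $b\in\Lambda^4$ with $b_0<b_1<b_2$ and each $\gamma<\nu$, take a copy $W_{b,\gamma}$ of $W$, called a \emph{cell}. Let $Z_\Lambda$ be the disjoint union of the cells. For $\sigma\in\Lambda^5$ define $h_\sigma:Z_\Lambda\sqcup\Lambda^5\to[0,1]$ as follows. On $W_{b,\gamma}$:
\begin{enumerate}
\item[(H1)] if $\sigma\res4=b$, then $h_\sigma=g_e$, where $e=\lad_\gamma(\sigma_4)$;
\item[(H2)] if $\sigma\to b$, $\sigma_3<b_3$, and $\col(\sigma_3,b_3)=(\gamma,p)$, then $h_\sigma=1-f_p$;
\item[(H3)] in all other cases, $h_\sigma=1$ if $\sigma_1<b_0$, and $h_\sigma=0$ otherwise.
\end{enumerate}
For $\rho\in\Lambda^5$, let $h_\sigma(\rho)=1$ if $\sigma_0\le\rho_0$, and $h_\sigma(\rho)=0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:onecell}
Let $\tau,\sigma\in\Lambda^5$ with $\tau\to\sigma$. Then $h_\sigma(\tau)=0$ and $h_\tau(\sigma)=1$. If $h_\sigma(z)>0$ and $h_\tau(z)<1$, then $z\in W_{b,\gamma}$, where $b=\sigma\res4$ and $\gamma$ is the first entry of $\col(\tau_3,\sigma_3)$.
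\end{lemma}

\begin{proof}
Since $\tau_0<\sigma_0$, the first statement holds and $z\notin\Lambda^5$. So $z$ lies in some cell $W_{b,\gamma}$. In each of the cases (H1)--(H3), $h_\sigma(z)>0$ implies $\sigma_0\le b_0$, and hence $\tau_1<b_0$. Therefore, (H1) does not apply to $\tau$, and (H3) would give $h_\tau(z)=1$. Thus, (H2) applies to $\tau$, and so $b_0<\tau_2<\sigma_1$. Consequently, (H2) does not apply to $\sigma$, and (H3) would give $h_\sigma(z)=0$. Hence $\sigma\res4=b$, and (H2) for $\tau$ identifies $\gamma$.
\end{proof}

\begin{definition}
For $H\subseteq\Lambda^5$ define $K(H)\subseteq\Lambda^{\le5}$ by downward recursion on length. A sequence of length $5$ is in $K(H)$ iff it is in $H$. A shorter sequence $v$ is in $K(H)$ iff $v\eta\in K(H)$ for unboundedly many $\eta<\Lambda$. We call $H$ \emph{large} if the empty sequence is in $K(H)$.
\end{definition}

\begin{theorem}\label{thm:cell}
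Let $H_0,H_1,\dots,H_m\subseteq\Lambda^5$ be large. Then there are a cell $W'$ and elements $\sigma^e\in H_0$ and $\tau^{i,p}\in H_i$ such that for all $e\in Q$, $p\in P$, and $1\le i\le m$:
\begin{enumerate}
\item $h_{\sigma^e}=g_e$ and $h_{\tau^{i,p}}=1-f_p$ on $W'$;
\item $\tau^{i,p}\to\sigma^e$;
\item if $h_{\sigma^e}(z)>0$ and $h_{\tau^{i,p}}(z)<1$, then $z\in W'$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are triples $a\in K(H_0)$ and $a^i\in K(H_i)$ with $a^i\to a$ for $1\le i\le m$. To find them, choose first all $a^i_0<a^i_1$, then $a_0$, then all $a^i_2$, and then $a_1<a_2$. The sets $A_i=\{\eta\mid a^i\eta\in K(H_i)\}$ are unbounded.

For each of the unboundedly many $\eta'$ with $a\eta'\in K(H_0)$, (C2) gives $\gamma<\nu$ such that $\lad_\gamma$ maps $\{\iota\mid a\eta'\iota\in H_0\}$ onto $Q$. A single $\gamma$ works for all $\eta'$ in an unbounded set $A'$. By (C1), for each $i$ and $p$, all but boundedly many $\eta'\in A'$ satisfy $\col(\eta,\eta')=(\gamma,p)$ for some $\eta\in A_i$ below $\eta'$. As $|P|<\Lambda$, some $\eta'\in A'$ does so for all $i$ and $p$, say with $\eta=\eta^{i,p}$.

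Put $b=a\eta'$ and $W'=W_{b,\gamma}$. Choose $\sigma^e\in H_0$ extending $b$ with $\lad_\gamma(\sigma^e_4)=e$, and choose $\tau^{i,p}\in H_i$ extending $a^i\eta^{i,p}$. Then (1) and (2) hold by construction, and (3) follows from Lemma~\ref{lem:onecell}.
\end{proof}

\section{Scales and branches}

Let $\fa$ be a set of regular cardinals. A \emph{scale} in $\prod\fa$ modulo an ideal on $\fa$ is a sequence that is increasing and cofinal in $\prod\fa$ modulo that ideal. If no ideal is named, we mean the ideal of bounded sets. We use the following theorem of Shelah \cite{She94} (see \cite[Thm.~24.25]{Jec03}). If $2^{|\fa|}<\min\fa$, then there are sets $\fb_\kappa\subseteq\fa$ $(\kappa\in\pcf\fa)$ such that $\max\pcf\fb_\kappa=\kappa$ and $\prod\fb_\kappa$ has a scale of length $\kappa$ modulo the ideal generated by the $\fb_{\kappa'}$ with $\kappa'<\kappa$. Here $\pcf\fa$ is the set of cofinalities of ultraproducts of $\fa$.

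Call $\fa$ \emph{sparse} if its order type is an infinite regular cardinal $\theta$ with $2^\theta<\min\fa$, and $2^{\sup(\fa\cap\Lambda)}<\Lambda$ for each $\Lambda\in\fa$.

\begin{lemma}\label{lem:scale}
Each sparse set $\fa$ has a cofinal subset $\fb$ such that $\prod\fb$ has a scale of regular length $\kappa>\sup\fa$.
\end{lemma}

\begin{proof}
The cardinal $\sup\fa$ is singular. If $\fb\subseteq\fa$ is bounded, then $|\prod\fb|<\sup\fa$, so $\pcf\fb$ lies below $\sup\fa$. If $\fb$ is unbounded, then an ultrafilter containing its tails yields a member of $\pcf\fb$ above $\sup\fa$. Let $\kappa$ be the least member of $\pcf\fa$ above $\sup\fa$. Then $\fb_\kappa$ is unbounded and $\fb_{\kappa'}$ is bounded for $\kappa'<\kappa$, so $\fb=\fb_\kappa$ is as required.
\end{proof}

We apply the lemma twice. Put $\chi_0=2^\cc$. Given $\chi_n$, choose a sparse set $\fa_n$ of good cardinals, of order type $\theta_n=(2^{\chi_n})^+$, such that $\prod\fa_n$ has a scale $(\varphi^n_\xi)_{\xi<\kappa_n}$ of regular length $\kappa_n>\sup\fa_n$. Put $\chi_{n+1}=\kappa_n$. The set $\{\kappa_n\mid n\in\omega\}$ is sparse. After discarding some $n$ and renumbering, we may assume that $\prod_n\kappa_n$ has a scale $(\psi_\xi)_{\xi<\kappa}$ of regular length $\kappa>\sup_n\kappa_n$.

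From now on $\fa=\bigcup_n\fa_n$ and $\mu=\sup\fa$, so $\cc<\mu<\kappa$. A statement about $\Lambda\in\fa$ holds \emph{almost everywhere} if for all but finitely many $n$ it holds on a tail of $\fa_n$. Define $\varphi_\xi\in\prod\fa$ for $\xi<\kappa$ by $\varphi_\xi(\Lambda)=\varphi^n_{\psi_\xi(n)}(\Lambda)$ for $\Lambda\in\fa_n$. If $\xi<\xi'$, then $\varphi_\xi<\varphi_{\xi'}$ almost everywhere, and each element of $\prod\fa$ is almost everywhere below some $\varphi_\xi$.

\begin{notation}
A \emph{branch} is an element $\alpha$ of $\prod_{\Lambda\in\fa}\Lambda^5$. For $\Lambda\in\fa$ we write $\alpha\res\Lambda$ for the restriction of $\alpha$ to $\fa\cap\Lambda$, and $\mathbb T_\Lambda$ for the set of all such restrictions. Then $|\mathbb T_\Lambda|<\Lambda$, and $|\mathbb T_{\min\fa_n}|<\theta_n$. An \emph{$m$-type} is either the symbol $*$ or an $m$-tuple of rationals in $[0,1]$.
\end{notation}

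A \emph{request} for $\fa_n$ is a triple $(m,r,\pi)$, where $m\ge1$, $r=(r_0,r_1,r_2,r_3)$ is an increasing sequence of natural numbers, and $\pi$ is a finite partial map from $\mathbb T_{\min\fa_n}$ to the $m$-types. There are fewer than $\theta_n$ requests. Therefore, we can cut $\fa_n$ into consecutive finite intervals, called \emph{levels}, and assign a request to each level so that every request is used cofinally often in $\fa_n$ and a level with request $(m,r,\pi)$ has $m+1$ elements.

\begin{definition}
Let $\ell\subseteq\fa_n$ be a level with request $(m,r,\pi)$. A \emph{node} of level $\ell$ is an element $s$ of $\mathbb T_{\min\ell}$. Its \emph{type} is $\pi(s\res\min\fa_n)$ if this is defined, and $*$ otherwise. For a branch $\alpha$ we abbreviate $\alpha\res\min\ell$ to $\alpha\res\ell$.
\end{definition}

Let $S=\{\delta<\kappa\mid\operatorname{cf}\delta=\omega\}$. For $\delta\in S$ fix an increasing sequence $(\delta(n))_{n\in\omega}$ with supremum $\delta$. Define a branch $\alpha_\delta$ by
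\begin{equation}\label{eq:branch}
\alpha_\delta(\Lambda)=\bigl(\varphi_{\delta(r_0)}(\Lambda),\varphi_{\delta(r_1)}(\Lambda),\varphi_{\delta(r_2)}(\Lambda),\varphi_{\delta(r_3)}(\Lambda),\varphi_\delta(\Lambda)\bigr),
\end{equation}
where $r$ comes from the request of the level containing $\Lambda$. The last entries show that these branches are distinct.

\begin{theorem}\label{thm:branches}
Let $S'\subseteq S$ be stationary, let $k,m\ge1$, and let $t^1,\dots,t^k$ be $m$-types. Suppose that elements $\delta=\delta^1<\delta^2<\dots<\delta^k$ of $S$ are given for each $\delta\in S'$. Then there are arbitrarily high levels $\ell=\{\Lambda_1<\dots<\Lambda_m<\Lambda\}$ for which one can find nodes $s_j$ of level $\ell$ and type $t^j$, and sets $S_0,\dots,S_m\subseteq S'$, such that:
\begin{enumerate}
\item $\alpha_{\delta^j}$ extends $s_j$ for all $\delta\in S_0\cup\dots\cup S_m$ and all $j$;
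\item $\{\alpha_\delta(\Lambda)\mid\delta\in S_i\}$ is large for $0\le i\le m$;
\item if $\delta\in S_0$ and $\varepsilon\in S_i$ with $i\ge1$, then for each $j$ the branches $\alpha_{\delta^j}$ and $\alpha_{\varepsilon^j}$ first differ at $\Lambda_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\Lambda\in\fa$ and $\delta\in S'$ let $\pos_\Lambda(\delta)=(\alpha_{\delta^j}\res\Lambda)_{j\le k}\in\mathbb T_\Lambda^k$. For $\bar s\in\mathbb T^k_\Lambda$ put
\[
H(\Lambda,\bar s)=\{\alpha_\delta(\Lambda)\mid\delta\in S',\ \pos_\Lambda(\delta)=\bar s\}.
\]
Call $\delta$ \emph{rich at $\Lambda$} if $H(\Lambda,\pos_\Lambda(\delta))$ is large.

Since $\Lambda$ is regular and $|\mathbb T_\Lambda|<\Lambda$, for each $\zeta<\Lambda$ there is $G_\Lambda(\zeta)$ with $\zeta<G_\Lambda(\zeta)<\Lambda$ and the following property. For each $\bar s$ and each sequence $v\notin K(H(\Lambda,\bar s))$ of length less than $5$ with entries at most $\zeta$, we have $v\eta\notin K(H(\Lambda,\bar s))$ for all $\eta\ge G_\Lambda(\zeta)$. Call $v\in\Lambda^5$ \emph{spread} if $v_0\ge G_\Lambda(\zeta)$ for some $\zeta$, and $v_{n+1}\ge G_\Lambda(v_n)$ for $n<4$. If $H(\Lambda,\bar s)$ contains a spread sequence, then by downward induction all its initial segments are in $K(H(\Lambda,\bar s))$. Thus,
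\begin{equation}\label{eq:rich}
\text{if }\alpha_\delta(\Lambda)\text{ is spread, then }\delta\text{ is rich at }\Lambda.
\end{equation}
For $\xi<\kappa$ choose $G(\xi)<\kappa$ with $G_\Lambda(\varphi_\xi(\Lambda))<\varphi_{G(\xi)}(\Lambda)$ almost everywhere.

Next let $\Lambda'\in\fa$, and let $\Lambda$ be the largest element of its level. For $\bar s\in\mathbb T^k_{\Lambda'}$ put
\[
U(\Lambda',\bar s)=\Bigl\{\min_j\varphi_{\varepsilon^j}(\Lambda')\Bigm|\varepsilon\in S'\text{ is rich at }\Lambda,\ \pos_{\Lambda'}(\varepsilon)=\bar s\Bigr\}.
\]
Let $d(\Lambda')<\Lambda'$ be a common upper bound for those of these sets that are bounded in $\Lambda'$.

Since $S'$ is stationary, there is $\delta\in S'$ that is closed under $G$ and satisfies $d<\varphi_\delta$ almost everywhere. Choose $r_0<r_1<r_2<r_3$ with $\delta(r_0)>G(0)$ and $\delta(r_{n+1})>G(\delta(r_n))$ for $n<3$. Also, $\delta>G(\delta(r_3))$. Therefore, almost everywhere the right side of \eqref{eq:branch}, formed with this $r$, is spread, and $d<\min_j\varphi_{\delta^j}$.

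Take $n$ so large that both statements hold on a tail of $\fa_n$ and the restrictions $\alpha_{\delta^j}\res\min\fa_n$ are distinct. Let $\pi$ send the $j$th restriction to $t^j$, and take a level $\ell=\{\Lambda_1<\dots<\Lambda_m<\Lambda\}$ in this tail with request $(m,r,\pi)$. Then $s_j=\alpha_{\delta^j}\res\ell$ has type $t^j$, and $\delta$ is rich at $\Lambda$ by \eqref{eq:rich}.

For $1\le i\le m$, the ordinal $\delta$ contributes an element above $d(\Lambda_i)$ to $U(\Lambda_i,\pos_{\Lambda_i}(\delta))$, so this set is unbounded. Hence there is $\varepsilon_i\in S'$, rich at $\Lambda$, with
\[
\pos_{\Lambda_i}(\varepsilon_i)=\pos_{\Lambda_i}(\delta)\quad\text{and}\quad\min_j\varphi_{\varepsilon_i^j}(\Lambda_i)>\max_j\varphi_{\delta^j}(\Lambda_i).
\]
Put $\varepsilon_0=\delta$ and $S_i=\{\varepsilon\in S'\mid\pos_\Lambda(\varepsilon)=\pos_\Lambda(\varepsilon_i)\}$ for $0\le i\le m$. Richness gives (2), and the displayed conditions give (1) and (3).
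\end{proof}

\section{A compactification that is not a GA compactification}

Let $s$ be a node of level $\ell=\{\Lambda_1<\dots<\Lambda_m<\Lambda\}$, and put $\Sigma_\ell=\prod_{\Lambda'\in\ell}(\Lambda')^5$. Let $X_s$ consist of two points $x^0_s,x^1_s$, together with a copy of $Z_\Lambda$ if $s$ has type $*$. For $\sigma\in\Sigma_\ell$ define $h^s_\sigma:X_s\sqcup\Sigma_\ell\to[0,1]$ by $h^s_\sigma(x^0_s)=0$, $h^s_\sigma(x^1_s)=1$, and the following rules, in which $\rho\in\Sigma_\ell$.
\begin{itemize}
\item If $s$ has type $*$, then $h^s_\sigma=h_{\sigma(\Lambda)}$ on $Z_\Lambda$, and $h^s_\sigma(\rho)=h_{\sigma(\Lambda)}(\rho(\Lambda))$.
\item If $s$ has type $(t_1,\dots,t_m)$, then $h^s_\sigma(\rho)=t_i$ when $\sigma$ and $\rho$ first differ at $\Lambda_i$, and $h^s_\sigma(\rho)=0$ when they agree below $\Lambda$.
\end{itemize}

Let $X$ be the disjoint union of the $X_s$, so $|X|=\mu$. The \emph{cone} $[s]$ is the union of the $X_{s'}$ over all nodes $s'$ extending $s$, including $s$ itself. If $\alpha$ is a branch, or a node of level above $\ell$, we write $\alpha[\ell]\in\Sigma_\ell$ for its restriction to $\ell$.

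\begin{definition}
For a branch $\alpha$ define $F_\alpha:X\to[0,1]$ as follows. Let $x\in X_s$.
\begin{enumerate}
\item If $\alpha$ extends $s$, then $F_\alpha(x)=h^s_{\alpha[\ell]}(x)$, where $\ell$ is the level of $s$.
\item Otherwise $F_\alpha(x)=h^{\alpha\res\ell}_{\alpha[\ell]}(s[\ell])$, where $\ell$ is the first level with $\alpha[\ell]\ne s[\ell]$.
\end{enumerate}
For $\delta\in S$ write $F_\delta$ for $F_{\alpha_\delta}$. Let $Y\subseteq[0,1]^{S\sqcup X}$ be the compactification of the discrete space $X$ generated by the $F_\delta$.
\end{definition}

\begin{lemma}\label{lem:F}
Let $s$ be a node of level $\ell=\{\Lambda_1<\dots<\Lambda_m<\Lambda\}$, and let $\alpha,\beta$ be branches.
\begin{enumerate}
\item If $\alpha$ does not extend $s$, then $F_\alpha$ is constant on $[s]$, with a value that depends only on $s$ and $\alpha\res\ell$.
\item If $\alpha,\beta$ extend $s$, then $F_\alpha=F_\beta$ off $[s]$.
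\item Suppose that $s$ has type $(t_1,\dots,t_m)$, and that $\alpha,\beta$ extend $s$ and first differ at $\Lambda_i$. If $F_\alpha(x)\ne F_\beta(x)$, then one of these two values is $t_i$.
\item Suppose that $s$ has type $*$, that $\alpha,\beta$ extend $s$, and that $\beta(\Lambda)\to\alpha(\Lambda)$. If $x\in[s]$, $F_\alpha(x)>0$, and $F_\beta(x)<1$, then $x$ lies in the copy of $Z_\Lambda$ in $X_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the first level at which $\alpha$ differs from an extension of $s$ is below $\ell$ and does not depend on the extension. In (2), the definition of $F_\alpha(x)$ for $x\notin[s]$ uses only $\alpha\res\ell$.

For (3) and (4), put $\sigma=\alpha[\ell]$ and $\tau=\beta[\ell]$. By (2) we may assume $x\in[s]$, and both statements are clear for $x\in X_s$. So let $x\in X_{s'}$, where $s'$ properly extends $s$, and put $\rho=s'[\ell]$. Then $F_\alpha(x)=h^s_\sigma(\rho)$ unless $\rho=\sigma$, and $F_\beta(x)=h^s_\tau(\rho)$ unless $\rho=\tau$.

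(3) If $\rho$ differs from $\sigma$ below $\Lambda_i$, then the two values agree. Otherwise $\rho$ first differs at $\Lambda_i$ from at least one of $\sigma,\tau$, and the corresponding value is $t_i$.

(4) We apply Lemma~\ref{lem:onecell}. If $\rho=\sigma$, then $F_\beta(x)=1$. If $\rho=\tau$, then $F_\alpha(x)=0$. In the remaining case $h^s_\sigma(\rho)=0$ or $h^s_\tau(\rho)=1$. Each case contradicts the assumption on $x$.
\end{proof}

Let $\delta\in S$. By Lemma~\ref{lem:F}(1), each coordinate of $Y$ other than $\delta$ is constant on $[\alpha_\delta\res\ell]$ once $\ell$ is high enough. Therefore, for $a\in\{0,1\}$ the points $x^a_{\alpha_\delta\res\ell}$ converge, as $\ell$ increases, to a point $y^a_\delta\in Y$ whose coordinate at $\delta$ is $a$. For the same reason, each neighborhood of $y^a_\delta$ contains
\begin{equation}\label{eq:nbhd}
\{x\in[\alpha_\delta\res\ell]\mid F_\delta(x)=a\}
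\end{equation}
for all sufficiently high $\ell$. We can now prove the Main Theorem.

\begin{theorem}\label{thm:main}
$Y$ is not a GA compactification of $X$.
\end{theorem}

\begin{proof}
Suppose it is, and take $\mathcal F$ from Lemma~\ref{lem:GA}. For $\delta\in S$, let $M_i(\delta),B_i(\delta)\in\mathcal F$ $(1\le i\le m)$ be the sets that Lemma~\ref{lem:GA}(2) provides for $y^0_\delta,y^1_\delta$. Here and in the next two paragraphs all choices depend on $\delta$.

By compactness, there is a finite set of coordinates, containing $\delta$, on which $M_i(\delta)$ and $B_i(\delta)$ have disjoint projections for each $i$. Write it as $R\cup\{\delta^1,\dots,\delta^k\}$, where $R\subseteq X\cup(S\cap\delta)$ and $\delta=\delta^1<\dots<\delta^k$. Let
\[
\pr_\delta:Y\to[0,1]^R\times[0,1]^k
\]
be the projection. The sets $C_i=\pr_\delta[M_i(\delta)]$ and $D_i=\pr_\delta[B_i(\delta)]$ are closed and disjoint.

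Choose a level $\ell_0$, and put $u_j=\alpha_{\delta^j}\res\ell_0$, so that:
\begin{itemize}
\item the branches indexed by $(R\cap S)\cup\{\delta^1,\dots,\delta^k\}$ pass through distinct nodes of level $\ell_0$;
\item each point of $R\cap X$ lies in some $X_s$ with $s$ of level below $\ell_0$;
\item $[u_1]\cap\{F_\delta=1\}\subseteq\bigcup_iM_i(\delta)$, and $[u_1]\cap\{F_\delta=0\}\subseteq B_i(\delta)$ for each $i$.
\end{itemize}
The last condition can be met by \eqref{eq:nbhd}.

By Fodor's lemma, the sets $R\cap S$ have a common bound below $\kappa$ on a stationary set of $\delta$. On that set there are fewer than $\kappa$ possibilities for
\[
m,\ k,\ R,\ \ell_0,\ (u_j)_{j\le k},\ (C_i,D_i)_{i\le m},
\]
because $\cc<\mu<\kappa$. Hence these data are constant on a stationary set $S'$.

By Lemma~\ref{lem:F}(2), $\pr_\delta(x)$ is independent of $\delta\in S'$ when $x\in X$ lies in none of the cones $[u_j]$. By Lemma~\ref{lem:F}(1), on $[u_j]$ all coordinates of $\pr_\delta$ except $F_{\delta^j}$ are constant, with values independent of $\delta\in S'$. Thus, there are continuous maps $L_j:[0,1]\to[0,1]^R\times[0,1]^k$ with
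\[
\pr_\delta(x)=L_j(F_{\delta^j}(x))\qquad(\delta\in S',\ x\in[u_j]).
\]
The sets $C_{ij}=L_j^{-1}(C_i)$ and $D_{ij}=L_j^{-1}(D_i)$ are disjoint and closed in $[0,1]$. By continuity, $\pr_\delta(y^a_\delta)=L_1(a)$ for $a\in\{0,1\}$. So $1\in C_{i1}$ and $0\in D_{i1}$, and hence
\begin{equation}\label{eq:ends}
0\notin C_{i1}\quad\text{and}\quad1\notin D_{i1}.
\end{equation}

For $j\ge2$ choose a rational $t^j_i\in[0,1]$, subject to $t^j_i\notin C_{ij}\cup D_{ij}$ when both sets are nonempty. This is possible since $[0,1]$ is connected. Apply Theorem~\ref{thm:branches} with $t^1=*$ and $t^j=(t^j_1,\dots,t^j_m)$ for $j\ge2$. We obtain a level $\ell=\{\Lambda_1<\dots<\Lambda_m<\Lambda\}$ above $\ell_0$, nodes $s_j$ extending $u_j$, and sets $S_0,\dots,S_m\subseteq S'$.

Now apply Theorem~\ref{thm:cell} to the large sets $H_i=\{\alpha_\delta(\Lambda)\mid\delta\in S_i\}$, and view the resulting cell $W'$ as a subset of $X_{s_1}$. Choose $\delta_e\in S_0$ and $\varepsilon_{i,p}\in S_i$ whose branches take the values $\sigma^e$ and $\tau^{i,p}$ at $\Lambda$. On $W'$ we have $F_{\delta_e}=g_e$ and $F_{\varepsilon_{i,p}}=1-f_p$. By the choice of $\ell_0$ and \eqref{eq:ends}, the sets
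\[
A^i_e=M_i(\delta_e)\cap W'\quad\text{and}\quad B^i_p=B_i(\varepsilon_{i,p})\cap W'
\]
satisfy the hypothesis of Theorem~\ref{thm:ladder}. Fix $i,e,p$ for which they are disjoint and asymptotic. Put $\delta=\delta_e$, $\varepsilon=\varepsilon_{i,p}$, $M=M_i(\delta)$, and $B=B_i(\varepsilon)$.

\begin{claim}
$M\cap B\ne\varnothing$.
\end{claim}

\noindent\emph{Proof of the Claim.}
By Lemma~\ref{lem:F}(1) and Definition~\ref{def:cells}, the restriction to $W'$ of each generating function is constant or has the form $g_{e'}$ or $1-f_{p'}$. Let $(a_n)$ and $(b_n)$ witness that $A^i_e$ and $B^i_p$ are asymptotic. These sequences are 1-1, so their difference tends to $0$ in every coordinate of $Y$. A cluster point of $(a_n)$ is therefore a cluster point of $(b_n)$, and it lies in $M\cap B$. \hfill$\diamond$

\begin{claim}
$M\cap B\cap X=\varnothing$.
\end{claim}

\noindent\emph{Proof of the Claim.}
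Suppose $x\in M\cap B\cap X$. Then $\pr_\delta(x)\in C_i$ and $\pr_\varepsilon(x)\in D_i$. These points are distinct, so $x\in[u_j]$ for some $j$, and
\[
F_{\delta^j}(x)\in C_{ij},\qquad F_{\varepsilon^j}(x)\in D_{ij}.
\]
In particular the two values differ, so $x\in[s_j]$ by Lemma~\ref{lem:F}(2).

If $j\ge2$, then Theorem~\ref{thm:branches}(3) and Lemma~\ref{lem:F}(3) show that one of the two values is $t^j_i$. This contradicts the choice of $t^j_i$.

If $j=1$, then $F_\delta(x)>0$ and $F_\varepsilon(x)<1$ by \eqref{eq:ends}. By Theorem~\ref{thm:cell}(2) and Lemma~\ref{lem:F}(4), $x$ lies in the copy of $Z_\Lambda$ in $X_{s_1}$. By Theorem~\ref{thm:cell}(3), $x\in W'$. Thus, $x\in A^i_e\cap B^i_p$, which is empty. \hfill$\diamond$

\medskip

The two claims say that the members $M$ and $B$ of $\mathcal F$ touch, contrary to Lemma~\ref{lem:GA}(1).
\end{proof}

\begin{remark}
Since $X$ is locally compact, separability cannot be omitted from the theorem of \cite{vM77a}. By that theorem, a discrete space as in Theorem~\ref{thm:main} must be uncountable. Ours is very large, and we do not know the least possible cardinality.
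\end{remark}

\section{De Vries proximities and order}

By de Vries duality, each de Vries algebra is isomorphic to the algebra $\RO(Y)$ of regular open subsets of a compact Hausdorff space $Y$, with $U\prec V$ iff $\cl U\subseteq V$ (see \cite[Sec.~2]{BMO18}). If $Y$ is zero-dimensional, then $U\prec V$ just says that some clopen set lies between $U$ and $V$. Theorem~\ref{thm:ladder} alone rules out any description of this kind in general, even one that uses two unrelated families.

\begin{definition}
A de Vries algebra $(A,\prec)$ is \emph{order-generated} if there are $D,D'\subseteq A$ such that for all $a,b\in A$,
\[
a\prec b\quad\text{iff}\quad a\le d\le d'\le b\text{ for some }d\in D\text{ and }d'\in D'.
\]
\end{definition}

The first part of the next theorem is a standard argument with level sets, which we include for comparison.

\begin{theorem}
\begin{enumerate}
\item[]
\item If $Y$ is compact Hausdorff of weight at most $\cc$, then $\RO(Y)$ is order-generated.
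\item The discrete space $W$ has a compactification $Y_0$ of weight $2^\cc$ such that $\RO(Y_0)$ is not order-generated.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\{h_\xi\mid\xi<\cc\}$ be uniformly dense in $C(Y,[0,1])$. By recursion put $d_\xi=\Int\cl\{h_\xi<r_\xi\}$, where $r_\xi\in(\frac13,\frac23)$ differs from the minimum of $h_\xi$ on each nonempty $\cl d_\eta$ with $\eta<\xi$. If $\cl d_\xi$ meets $\cl d_\eta$, then this minimum is below $r_\xi$, so $d_\xi$ meets $d_\eta$. Therefore, $d_\xi\le\neg d_\eta$ implies $d_\xi\prec\neg d_\eta$ for all $\xi,\eta$.

If $a\prec b$, choose $c$ with $a\prec c\prec b$. By Urysohn's lemma and density there are $\xi,\eta$ with $a\le d_\xi\le c$ and $\neg b\le d_\eta\le\neg c$. Then $a\le d_\xi\le\neg d_\eta\le b$. Thus, $D=\{d_\xi\mid\xi<\cc\}$ and $D'=\{\neg d_\xi\mid\xi<\cc\}$ are as required.

(2) Let $Y_0$ be generated by the $f_p$ and $g_e$. Its weight is $2^\cc$. By \cite[Lem.~4.1]{BMO18} we may identify $\RO(Y_0)$ with the powerset of $W$, and then $A\prec B$ iff $A$ and $W\setminus B$ have disjoint closures in $Y_0$. In particular, $\{f_p=1\}\prec\{f_p>0\}$ and $\{g_e=0\}\prec\{g_e<1\}$.

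Suppose that $D,D'$ exist. Then there are $B_p\in D$ and $A_e$ with $W\setminus A_e\in D'$ that satisfy the hypothesis of Theorem~\ref{thm:ladder} for $m=1$. For some $e,p$ the sets $A_e$ and $B_p$ are disjoint and asymptotic. Being disjoint, they satisfy $B_p\prec W\setminus A_e$. Being asymptotic, they have intersecting closures. This is a contradiction.
\end{proof}

\begin{remark}
If $Y_0$ were the Wallman compactification of a normal base, then the members of that base and their complements would serve as $D$ and $D'$. Thus, Section~3 gives another proof that compactifications not of Wallman type exist \cite{Uly77}. Moreover, if $2^\cc=\cc^+$, then $\cc^+$ is exactly the least weight of a compact Hausdorff space whose de Vries algebra is not order-generated.
\end{remark}

\begin{thebibliography}{BMO18}

\bibitem[BMO18]{BMO18}
G.~Bezhanishvili, P.~J. Morandi, and B.~Olberding, \emph{De Vries duality for compactifications and completely regular spaces}, arXiv:1804.03210, 2018.

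\bibitem[EK65]{EK65}
R.~Engelking and M.~Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. \textbf{57} (1965), 275--285.

\bibitem[Fri64]{Fri64}
O.~Frink, \emph{Compactifications and semi-normal spaces}, Amer. J. Math. \textbf{86} (1964), 602--607.

\bibitem[GA69]{GA69}
J.~de Groot and J.~M. Aarts, \emph{Complete regularity as a separation axiom}, Canad. J. Math. \textbf{21} (1969), 96--105.

\bibitem[GJV68]{GJV68}
J.~de Groot, G.~A. Jensen, and A.~Verbeek, \emph{Superextensions}, Report ZW 1968-017, Mathematisch Centrum, Amsterdam, 1968.

\bibitem[Jec03]{Jec03}
T.~Jech, \emph{Set theory}, third ed., Springer, Berlin, 2003.

\bibitem[vM77a]{vM77a}
J.~van Mill, \emph{Every Hausdorff compactification of a locally compact separable space is a GA compactification}, Canad. J. Math. \textbf{29} (1977), 125--131.

\bibitem[vM77b]{vM77b}
J.~van Mill, \emph{Supercompactness and Wallman spaces}, Mathematical Centre Tracts 85, Mathematisch Centrum, Amsterdam, 1977.

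\bibitem[RT13]{RT13}
A.~Rinot and S.~Todorcevic, \emph{Rectangular square-bracket operation for successor of regular cardinals}, Fund. Math. \textbf{220} (2013), 119--128.

\bibitem[She94]{She94}
S.~Shelah, \emph{Cardinal arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem[Smi52]{Smi52}
Yu.~M. Smirnov, \emph{On proximity spaces}, Mat. Sbornik \textbf{31} (1952), 543--574 (Russian).

\bibitem[Spe57]{Spe57}
E.~Specker, \emph{Teilmengen von Mengen mit Relationen}, Comment. Math. Helv. \textbf{31} (1957), 302--314.

\bibitem[Tod86]{Tod86}
S.~Todorcevic, \emph{Remarks on cellularity in products}, Compositio Math. \textbf{57} (1986), 357--372.

\bibitem[Uly77]{Uly77}
V.~M. Ul'yanov, \emph{Solution of a basic problem on compactifications of Wallman type}, Dokl. Akad. Nauk SSSR \textbf{233} (1977), 1056--1059 (Russian).

\bibitem[deV62]{deV62}
H.~de Vries, \emph{Compact spaces and compactifications. An algebraic approach}, Ph.D. thesis, University of Amsterdam, 1962.

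\end{thebibliography}

\end{document}
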